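\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Pa}{\partial}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\bc}{\mathbf{c}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Existence of $M$-fibrations on closed non-orientable $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which closed non-orientable $4$-manifolds admit an $M$-fibration, a kind of singular fibration introduced by Hayano whose local monodromies are crosscap transpositions.
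An $M$-fibration over $S^2$ exists if and only if the Euler characteristic is even, and then there is one in every homotopy class of maps to $S^2$.
If the Euler characteristic is odd, an $M$-fibration over some closed surface exists if and only if there is a map to $\RP^2$ whose regular fibers have odd Euler characteristic.
In particular, existence depends only on the homotopy type of the manifold.
\end{abstract}

\maketitle

\section{Introduction}

A Lefschetz fibration describes a $4$-manifold by a relation among Dehn twists.
In the non-orientable setting, Miller and Ozbagci \cite{MO} constructed such fibrations on all handlebodies without $3$- and $4$-handles.
Closed manifolds behave differently.
Baykur and Morgan \cite{BM} showed that some closed non-orientable $4$-manifolds have no Lefschetz fibration, although all of them have a broken one, in which the topology of the regular fiber changes across a circle of folds.

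Hayano \cite{Hay} found a singularity whose monodromy is a crosscap transposition instead of a Dehn twist.
Let $M$ be the M\"obius band $\R^2/(r,\theta)\sim(-r,\theta+\pi)$.
An \emph{$M$-singularity} is a circle of critical points along which the germ of the map is modeled on
\begin{equation}\label{eq:model}
M\times\C\to\C,\qquad (r,\theta,z)\mapsto re^{i\theta}+z^2 .
\end{equation}
An \emph{$M$-fibration} is a smooth map to a surface having only $M$-singularities, at most one in each fiber.
Hayano constructed $M$-fibrations from relations among crosscap transpositions, and obtained a closed $4$-manifold with an $M$-fibration but no Lefschetz fibration \cite[Theorems 3.6 and 5.2]{Hay}.
He then asked which non-orientable $4$-manifolds admit $M$-fibrations, and whether a closed one can have a Lefschetz fibration but no $M$-fibration \cite[Problem 6.2]{Hay}.
We know of no earlier general existence theorem for $M$-fibrations on a prescribed manifold.

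In this paper, we solve this problem for all closed non-orientable $4$-manifolds $X$.
We prove that \emph{$X$ admits an $M$-fibration over $S^2$ if and only if $\chi(X)$ is even}.
In that case every map $X\to S^2$ is homotopic to $M$-fibrations of all sufficiently large genera of the parity determined by the map.
If $\chi(X)$ is odd, the same holds with one additional Lefschetz singularity.
We also determine which maps to $\RP^2$ can be deformed to $M$-fibrations with connected non-orientable fibers (Theorem~\ref{thm:main}).
It follows that \emph{$X$ admits an $M$-fibration over some closed surface if and only if $\chi(X)$ is even or some smooth map $X\to\RP^2$ has a regular fiber of odd Euler characteristic} (Corollary~\ref{cor:class}).
No stabilization of $X$ is needed, and the fundamental group is arbitrary.

The proof begins by collecting the singularities of a suitable map into one piece described by a cycle of curves on a surface, as in the surface diagrams of Williams \cite{Wi} and Behrens \cite{Be}.
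An $M$-singularity corresponds to a one-sided triangle of curves, and we fill the cycle with such triangles.
Each interior vertex of the filling changes $X$ by a surgery on a circle; Islambouli and Klug \cite{IK} use a similar relation between null-homotopies and cobordisms.
To undo these surgeries, we first add summands $S^1\times S^3$, possibly twisted, which the surgeries will cancel.
Each summand raises the genus of the fiber.
Monden and Yoshikawa \cite{MY} raise the genus of a Lefschetz fibration using a section of self-intersection zero, but our maps need not have any section.
The main point is that each summand can nevertheless be added at the cost of exactly two $M$-singularities.

The paper is organized as follows.
Section~\ref{sec:polygon} relates singular fibers to cycles of curves, and Section~\ref{sec:cycle} fills these cycles with triangles.
In Section~\ref{sec:hole}, we deform a given map into a preliminary form.
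Section~\ref{sec:main} contains the existence theorem, the classification and examples, and Section~\ref{sec:problem} lists two remaining questions.

\subsection*{Conventions and notations}
Manifolds are smooth and compact, except for local models, and corners are smoothed.
The genus of a non-orientable surface is its number of crosscaps.
A \emph{curve} is a two-sided simple closed curve, $t_c$ is a Dehn twist along $c$, and $\Sigma_c$ is the result of surgery on a surface $\Sigma$ along $c$.
Two curves are \emph{dual} if they meet transversely in exactly one point.
No orientation condition is imposed on Lefschetz singularities.
We use the following standard facts.
\begin{itemize}
\item[(C)] If $F$ is a connected surface with $\chi(F)<0$, a diffeomorphism of $F\times[0,1]$ which is the identity on $F\times\{0\}\cup\Pa F\times[0,1]$ is isotopic relative to the boundary to a level-preserving one (\cite{Wa}; see \cite{Hat} for the non-orientable case).
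\item[(L)] The Lefschetz fibration over a disk with annulus fiber and two critical points of opposite chiralities, both with the core as vanishing cycle, has total space $S^2\times D^2$. Thus inserting such a pair is a surgery on the core circle (cf.\ \cite{GS,EF}).
\item[(RS)] Two Heegaard splittings of a connected $3$-dimensional cobordism, orientable or not, become isotopic after stabilizations. This is the Reidemeister--Singer theorem. The proof of \cite[Theorem 1.3]{La}, written for closed manifolds, applies with the functions kept fixed near the boundary.
\end{itemize}

\section{Singular fibers and cycles of curves}\label{sec:polygon}

In this section, we associate a $4$-manifold with a cycle of curves, and describe $M$-singularities, Lefschetz singularities and round handles in these terms.

Let $D$ be a disk.
A \emph{block} with fiber $F$ is a $4$-manifold $W$ with a continuous map $W\to D$ such that $\Pa W$ is the union of $\Pa F\times D$ and a smooth $F$-bundle over $\Pa D$, the map being the projection on both parts.
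Two blocks are \emph{equivalent} if some diffeomorphism between them commutes with the projections on the boundary, up to a diffeomorphism of $D$, and is a product on $\Pa F\times D$.
A map to a surface \emph{consists of} certain blocks if it is given by these blocks over disjoint disks, called \emph{exceptional disks}, and is a smooth bundle elsewhere.
Since $D$ is contractible, replacing a block by an equivalent one changes the map by a homotopy.
We therefore identify equivalent blocks.
An \emph{$M$-block} (resp.\ a \emph{Lefschetz block}) is a block whose map is smooth with just one singularity, of the indicated type.

In the rest of this section, fibers of blocks are connected and have negative Euler characteristic.
By (C), two blocks are then equivalent as soon as there is a diffeomorphism which is a product on $\Pa F\times D$ and carries one fiber in the boundary to a fiber.

\begin{definition}
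A \emph{cycle} in a connected surface $\Sigma$ is a cyclic sequence $\bc=(c_1,\dots,c_k)$ of curves, $k\ge3$, in which consecutive curves are dual.
Orient a neighborhood of each $c_i$.
Two dual curves with oriented neighborhoods are \emph{opposed} if the orientations disagree at the intersection point.
The \emph{defect} of $\bc$ is the number modulo $2$ of consecutive pairs which are not opposed.
\end{definition}

The defect does not depend on the orientations.
It is zero if and only if they can be chosen so that all consecutive pairs are opposed.
For $k=3$, this means that a loop formed by one arc of each curve is one-sided.

Take disjoint arcs $J_1,\dots,J_k\subset\Pa D$ in cyclic order.
Over each point of $J_i$, attach a $3$-dimensional $2$-handle to $\Sigma\times D$ along $c_i$.
This amounts to attaching a $4$-dimensional $2$-handle with the surface framing.
We call the result the \emph{polygon} $W(\Sigma;\bc)$.
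Over $J_i$ its boundary is $\Sigma_{c_i}\times J_i$.
Between $J_i$ and $J_{i+1}$ its boundary is also a product, since the handles along the dual curves $c_i,c_{i+1}$ cancel.
Hence $W(\Sigma;\bc)$ is a block with fiber $\Sigma_{c_1}$.
It is unchanged by isotopies of the individual curves.

\begin{lemma}\label{lem:subdivide}
Divide $D$ into polygonal faces, and label the vertices by curves in $\Sigma$ so that adjacent labels are dual and the boundary reads $\bc$.
For each interior vertex $z$, with label $v$, perform surgery on $W(\Sigma;\bc)$ along $v\times\{z\}$ with the product framing.
The resulting block consists of the polygons given by the faces.
\end{lemma}

\begin{proof}
Take a small disk, or half-disk, $D_z$ about each vertex $z$, and let $v$ be the label of $z$.
In $\Sigma\times D$, replace $\Sigma\times D_z$ by $\Sigma_v\times D_z$, glued in by a family of $3$-dimensional $2$-handles parametrized by the frontier of $D_z$.
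At a boundary vertex this adds the handle of $W(\Sigma;\bc)$ and a collar.
At an interior vertex it replaces $v\times D^1\times D_z$ by $D^2\times\Pa(D^1\times D_z)$, which is the stated surgery.
The new manifold is a product over each $D_z$.
It is also a product near each edge, because the handles at its ends cancel.
What remains over a face is, by definition, the polygon of that face.
\end{proof}

The next lemma is a version of the merging move of \cite{Le}.

\begin{lemma}\label{lem:merge}
A block consisting of two polygons is a polygon whose defect is the sum of their defects.
\end{lemma}

\begin{proof}
The block is obtained by gluing $W(\Sigma;c_1,\dots,c_k)$ and $W(\Sigma';c'_1,\dots,c'_l)$ along neighborhoods of fibers in their boundaries.
View the first fiber as $\Sigma$ with the one-holed torus around $c_k\cup c_1$ replaced by a disk, and the second similarly using $c'_l\cup c'_1$.
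After an isotopy, the gluing map matches the two disks.
Its restriction to their complements extends to a diffeomorphism $\Sigma\to\Sigma'$ taking $(c_k,c_1)$ to $(c'_1,c'_l)$.
The cycle $(c_1,\dots,c_k,c'_2,\dots,c'_{l-1})$ now has the diagonal $c_1c_k$, and Lemma~\ref{lem:subdivide} identifies its polygon with the given block.
The diagonal is counted twice in the sum of the defects.
\end{proof}

\begin{lemma}\label{lem:triangle}
A Lefschetz block is a polygon with three sides and defect $1$.
Every polygon with closed fiber, three sides and defect $0$ is an $M$-block.
\end{lemma}

\begin{proof}
Suppose that the critical set of a block is a circle of indefinite folds with three cusps, embedded in the base as a deltoid.
The vanishing cycles $a,b,c$ in the central fiber $\Sigma$ form a cycle.
Take a hexagon with three sides just outside the fold arcs and three short sides cutting off the cusps.
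Its preimage is $W(\Sigma;a,b,c)$.
The rest of the block is a collar, since the rest of the base is foliated by circles transverse to the map.
Thus the block is $W(\Sigma;a,b,c)$ (cf.\ \cite{Be}).

Lekili's wrinkling \cite{Le} brings a Lefschetz block into this form by a perturbation in a ball.
The vanishing cycles lie in an orientable subsurface, so the defect is $1$.

For an $M$-block, add $\varepsilon e^{4i\theta}$ to \eqref{eq:model}, with $\varepsilon>0$ small, cutting this term off away from the critical circle.
By \cite[Proposition A.2]{Hay}, the critical set becomes a circle of folds with three cusps, whose image is the deltoid $-\varepsilon e^{4i\theta}-2\varepsilon e^{-2i\theta}$.
Put $z=e^{i\theta/2}(u+iv)$.
After eliminating $r$, the fiber over $w$ is
\[
2uv+\varepsilon\sin3\theta=\operatorname{Im}(e^{-i\theta}w).
\]
In particular, the folds are indefinite.
For $w=te^{2\pi i/3}$ with $0\le t<\varepsilon$, the fiber contains the circle
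\[
v=-u,\qquad 2u^2=(\varepsilon-t-4\varepsilon\sin^2\varphi)\cos\varphi,\qquad \varphi=\theta-\pi/6\in[-\pi/6,\pi/6],
\]
which shrinks to a fold point as $t\to\varepsilon$.
By the symmetry $(\theta,z)\mapsto(\theta+2\pi/3,e^{\pi i/3}z)$, the three vanishing cycles lie over the three intervals of $\R/\pi\Z$ between multiples of $\pi/3$, and cross at the endpoints of these intervals.
A loop formed by one arc of each goes once around $M$.
It is therefore one-sided, and the defect is $0$.

Now let $(a,b,c)$ be any pairwise opposed triple in a closed surface $\Sigma$, and let $R$ be a regular neighborhood of its union.
We claim that $(R;a,b,c)$ is unique up to diffeomorphism.
Orient the curves, and let $s_{ab}$ be the intersection sign of $a$ with $b$, measured in the oriented neighborhood of $a$.
Then $s_{ab}=s_{ba}$, and the three signs determine the plumbing.
Reversing one curve changes two signs, while reversing the orientations of all neighborhoods changes all three.
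So we can make all signs positive, which proves the claim.

We have $\chi(R)=-3$.
Let $\tau$ be a loop formed by one arc of each curve.
The complementary loop represents $\tau+a+b+c\in H_1(R;\Z/2)$ and can be pushed off $\tau$.
Hence $\tau\cdot(a+b+c)=\tau\cdot\tau=1$.
The radical of the span of $a,b,c$ is generated by $a+b+c$, so the intersection form of $R$ is non-degenerate and $\Pa R$ is connected.

The fiber of \eqref{eq:model}, truncated at large $|z|$, is a one-holed Klein bottle.
As in \cite[Theorem 3.6]{Hay}, form an $M$-block by gluing $(\Sigma\setminus\Int R)\times D$ to this local model.
After the perturbation, the part of the central fiber in the local model is a one-holed Klein bottle with one tube added.
It has Euler characteristic $-3$ and connected boundary, so it is a regular neighborhood of the three vanishing cycles.
With the appropriate gluing along $\Pa R$, this $M$-block is thus $W(\Sigma;a,b,c)$.
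\end{proof}

A \emph{hole} is a block obtained from $F_0\times D$ by attaching, fiber by fiber, a bundle over $\Pa D$ of $3$-dimensional $1$-handles $D^1\times D^2$.
The two \emph{feet} $\Pa D^1\times D^2$ move in $F_0$ as we go around $\Pa D$, and may be exchanged.
The fiber of the hole is $F_0$ with a tube added; $F_0$ itself may be disconnected.
Let $T=\R^2/\Z^2$.
We call a hole \emph{standard} if
\begin{itemize}
\item $F_0$ contains a copy of a neighborhood $T_0$ of the union of a horizontal and a vertical circle in $T$,
\item the feet are small round disks, one of which is translated once around the horizontal circle, and then the other once around the vertical circle, and
\item adding the tube makes $T_0$ non-orientable.
\end{itemize}
The first part of the following lemma is a form of the flip-and-slip move \cite{Ba}.

\begin{lemma}\label{lem:hole}
Every hole is a polygon with four sides.
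A standard hole consists of two $M$-blocks, provided its fiber is closed.
\end{lemma}

\begin{proof}
Identify $D$ with a square.
We may assume that the handle is constant over the left side, with small feet at $p,q$, and over the right side, with small feet at two other points $p',q'$.
We may also assume that over the bottom side the feet move along disjoint embedded arcs $\alpha,\beta$.
To obtain these, start with short arcs at $p,q$ and drag them with the moving feet by an isotopy fixing $p$ and $q$.
Similarly, the top side gives disjoint arcs $\alpha',\beta'$.

Let $Y$ be $F_0\times[0,1]$ with the left handle attached at level $0$ and the right handle at level $1$.
Let $\Sigma\subset Y$ be $F_0\times\{1/2\}$ tubed along the extended cores of both handles, and let $b,b'$ be the belt circles of these tubes.
Then $Y$ is a thickening of $\Sigma$ with $2$-handles attached along $b$ and $b'$ on opposite sides.
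The hole is $Y\times[0,1]$ with two $4$-dimensional $2$-handles, formed by the families over the bottom and top sides.
The bottom attaching circle is isotopic in $Y$ to a curve $d\subset\Sigma$ consisting of $\alpha$, $\beta$ and an arc across each tube.
Twisting $d$ along $b$ preserves its isotopy class in $Y$ and changes its surface framing by one.
We can thus make the surface framing equal to that of the handle.
Choosing $d'$ in the same way for the top side, we identify the hole with $W(\Sigma;b,d,b',d')$.

For a standard hole, reparametrize the motion so that $\alpha,\alpha'$ are the halves of the horizontal circle, $\beta,\beta'$ are the halves of the vertical circle, and the crossing point is $\alpha'\cap\beta$.
Parametrize the handle so that the first basis vector $e_1$ of $D^2$ is the direction of motion at both feet.
Let $d$ cross the left tube along $D^1\times\{e_1\}$ and the right tube along $D^1\times\{-e_1\}$, and let $d'$ cross them along the opposite lines.

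No twisting along $b$ is needed for these choices.
Indeed, the handle framing is given by the second basis vector $e_2$, which is perpendicular to the arcs in $T_0$.
The bottom attaching circle is isotoped to $d$ within the surface formed by (the slightly extended arcs $\alpha,\beta$)$\times[0,1]$ and the strips $D^1\times[-e_1,e_1]$ in the handles.
The field $e_2$ is transverse to this surface and tangent to $\Sigma$ along $d$, so it gives the surface framing of $d$.
The same applies to $d'$.

The curves $d,d'$ now meet only at $\alpha'\cap\beta$.
Each of the triples $(b,d,d')$ and $(b',d,d')$ contains a loop formed by one arc of each curve, which passes once through a tube and otherwise lies in $T_0$.
These loops are one-sided.
We conclude by Lemmas~\ref{lem:subdivide} and~\ref{lem:triangle}, using the diagonal $dd'$.
\end{proof}

\section{Filling cycles with triangles}\label{sec:cycle}

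In this section, we show that the defect is the only obstruction to filling a cycle with one-sided triangles, once the genus is large and a tube has been added.

\begin{proposition}\label{prop:fill}
Let $\bc$ be a cycle of defect $0$ in a surface $\Sigma'$, and assume that $\Sigma'_{c_1}$ is non-orientable of genus at least $20$.
Let $\Sigma$ be obtained by joining two boundary circles of $\Sigma'$ by an annulus with core $h$.
For every sufficiently large $n$, after isotopies of the $c_i$ in $\Sigma'$, there is a decomposition of $D$ into triangles with vertices labeled by curves in $\Sigma$ such that
\begin{enumerate}
\item the boundary reads $\bc$, and every triangle is a cycle of defect $0$;
\item there are $n$ interior vertices, one labeled by $h$ and the others by curves dual to $h$.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:extend}
Let $N$ be a connected non-orientable surface of genus greater than $2r$.
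Take $2r$ distinct points of $\Pa N$, grouped into pairs, and a local orientation of $N$ at each.
Then the pairs can be joined by disjoint arcs along which the local orientations correspond.
\end{lemma}

\begin{proof}
View $N$ as a planar surface with crosscaps.
Join the first pair by an arc passing once through one or two crosscaps, as the orientations require.
This arc meets the core of a crosscap once, so its complement is connected.
The complement contains all the other crosscaps, and we continue by induction.
\end{proof}

Fix two interior points of a surface $P$ and local orientations at them.
An embedded arc between these points is \emph{even} if the orientations correspond along it.
Two even arcs are \emph{neighbors} if they meet only at their ends and the complement of their union is connected and non-orientable.

\begin{lemma}\label{lem:arcs}
If $P$ is connected and non-orientable of genus at least $20$, any two even arcs are related by a sequence of isotopies and passages to a neighbor.
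\end{lemma}

\begin{proof}
We first allow passages between any even arcs meeting only at their ends.
Remove a small disk about the initial point.
The remaining surface is a disk with twisted bands, and we may take a given even arc $\alpha$ to be a short arc from the boundary of this disk to the terminal point $z$.
The fundamental group at $z$ is generated by the loops $x_i$ through the bands.
Every even arc is obtained from $\alpha$ by pushing $z$ along an orientation-preserving loop, that is, a word of even length.
As in \cite{Pu}, it suffices to find generators of this subgroup whose pushes take $\alpha$ to arcs meeting $\alpha$ only at the ends.

Any simple two-sided loop meeting $\alpha$ only at $z$ has this property.
The $x_i^2$ are such loops.
For $i\ne j$, so is one of the products $x_i^{\pm1}x_j^{\pm1}$.
To see this, order the four ends of the two bands along the boundary of the disk, starting from $\alpha$.
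Join two consecutive ends of different bands to each other, and join the other two ends to $z$.
These loops generate all words of even length.

It remains to treat even arcs $\alpha,\alpha'$ whose union is a curve $\ell$.
Use homology with $\Z/2$ coefficients of the closed surface obtained by capping $\Pa P$, and let $w$ be the class dual to $w_1$.
A curve has connected non-orientable complement if and only if its class is neither $0$ nor $w$.
Some component of $P\setminus\ell$ contains an orientable subsurface of genus two, whose curves represent $15$ distinct non-zero classes.
Choose one of them, $m$, with $[m]\notin\{0,w,[\ell],[\ell]+w\}$.
The band sum of $m$ with a parallel copy of $\alpha$ in this component is a neighbor of both $\alpha$ and $\alpha'$.
\end{proof}

Return to the setting of Proposition~\ref{prop:fill}.
Orient neighborhoods of $h$ and the $c_i$ so that consecutive $c_i$ are opposed, and co-orient all these curves.
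Let $\mathcal L_i$ be the following graph.
Its vertices are curves with oriented neighborhoods which are opposed to $c_i$ and $h$ and can be directed to cross both positively, taken up to isotopy through such curves.
Two vertices are adjacent if they have opposed representatives.

\begin{lemma}\label{lem:link}
The graph $\mathcal L_i$ is connected, and each vertex lies on a closed path of length three.
\end{lemma}

\begin{proof}
Put $c=c_i$.
Cut $\Sigma$ along $c\cup h$ and collapse the four new boundary circles to marked points.
The resulting surface $P$ is connected and non-orientable of genus at least $20$.
A vertex $e$ gives a pair $(\alpha,\beta)$ of disjoint even arcs in $P$, with prescribed ends.
Conversely, such a pair determines a vertex up to powers of $t_c$ and $t_h$.

We first join $e$ to $t_c(e)$.
Write an annulus about $c$ as $\R/\Z\times[0,1]$, and let $[s,s']$ be the image of the segment from $(s,0)$ to $(s',1)$.
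We may assume that $e$ and $t_c(e)$ cross the annulus as $[0,0]$ and $[0,1]$, and agree outside it.
Let $A$ be the union of a regular neighborhood of $c\cup h\cup e$ and a disjoint disk.
We construct curves $x,y$, each meeting $A$ in four arcs, as follows.
\begin{itemize}
\item Near $c$, take $[1/3,2/3]$ for $x$ and $[2/3,4/3]$ for $y$.
\item Near $h$, take disjoint arcs crossing $h$ and missing $e$.
\item Away from $c$ and $h$, take disjoint arcs each crossing $e$ once.
\item In the extra disk, take two arcs crossing each other once.
\end{itemize}
Direct the arcs so that $c$ and $h$ are crossed positively.
Orient their neighborhoods so that $x$ is opposed to $c,h,e$, and $y$ to $c,h,t_c(e),x$.
The complement of $A$ is $P$ with three disks removed.
Lemma~\ref{lem:extend}, with $r=8$, joins these arcs head to tail to form $x$ and $y$ without further intersections.
Then $e,x,y,t_c(e)$ is a path in $\mathcal L_i$.
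The same argument works for $t_h$.
Using parallel arcs near $c$ instead, we obtain a closed path $e,x,y,e$.

The component of a vertex therefore depends only on $(\alpha,\beta)$.
Let $\alpha'$ be a neighbor of $\alpha$ in the complement of a neighborhood of $\beta$.
By Lemma~\ref{lem:extend} with $r=2$, there is an even arc $\eta$ with the same ends as $\beta$ which misses $\alpha\cup\alpha'$ and crosses $\beta$ once, with disagreeing orientations.
Let $\xi$ be a parallel copy of $\alpha$.
Choose a vertex $x$ corresponding to $(\xi,\eta)$.
Both $(\alpha,\beta)$ and $(\alpha',\beta)$ can be completed across the two annuli without meeting $x$ there, and the resulting vertices are adjacent to $x$.
By Lemma~\ref{lem:arcs}, the component depends only on $\beta$.
By symmetry, it also depends only on $\alpha$.

Finally, apply Lemma~\ref{lem:arcs} to the arcs $\beta$, after removing disks about the other two marked points.
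If $\beta,\beta'$ are neighbors, the complement of their union contains an even arc $\alpha$.
Thus $\beta$ and $\beta'$ determine the same component.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fill}]
The complement of a neighborhood of $c_i\cup c_{i+1}\cup h$ is $\Sigma'_{c_i}$ with a disk removed.
Lemma~\ref{lem:extend} with $r=3$ gives a curve $e_i$ opposed to $c_i,c_{i+1},h$ and crossing all three positively.
Join $e_{i-1}$ to $e_i$ by a non-trivial path in $\mathcal L_i$.
Cone this path to $c_i$ on one side and to $h$ on the other, and insert the triangles $(c_i,c_{i+1},e_i)$.
This gives a disk with boundary $\bc$ and center $h$.
By inserting closed paths of lengths two and three, we obtain any sufficiently large number of interior vertices.

So far the labels are isotopy classes.
Choose a hyperbolic metric on $\Sigma$ for which $h$ and $\Pa\Sigma$ are geodesic.
Replace the labels by their geodesic representatives, and perturb them into general position.
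The $c_i$ move by isotopies disjoint from $h$, and adjacent labels become dual.
They are still opposed.
Indeed, an oriented neighborhood selects a lift to the orientation double cover, and two dual curves are opposed exactly when their lifts have even intersection number.
\end{proof}

\section{Fibrations with holes}\label{sec:hole}

In this section, we explain how to add tubes to the fibers of a map, and deform a given map into one consisting of holes and Lefschetz blocks.

Let $Z$ be $S^2$ or $\RP^2$, and let $\pi:S^2\to Z$ be the universal covering.
A map $f:X\to Z$ from a closed connected $4$-manifold is \emph{admissible} if the pullback of $\pi$ has connected non-orientable total space.
Equivalently, $f_*$ is surjective on $\pi_1$ and its kernel contains an orientation-reversing loop.
For $Z=S^2$ this only says that $X$ is non-orientable.

\begin{proposition}\label{prop:prepare}
Every admissible map is homotopic to a map consisting of holes and Lefschetz blocks, with connected non-orientable fiber.
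\end{proposition}

For $Z=S^2$ this is essentially contained in \cite[Theorem 1]{BM}.
We give a proof for both bases, which starts from families of Heegaard splittings in the spirit of \cite{GK}.

A \emph{product region} in a block is a copy of $E\times D$, with $E$ a disk, on which the map is the projection and which avoids the attached handles and critical points.
Lefschetz blocks have product regions.
So do holes, after shrinking the feet.
Suppose that $f$ consists of blocks.
Let $\Delta\subset S^2$ be a disk which $\pi$ embeds away from the exceptional disks, and put $U=S^2\setminus\Int\Delta$.
A \emph{sheet} over $U$ is an embedding $D^2\times U\to X$ covering $\pi|_U$ whose image meets the blocks in product regions.

\begin{lemma}\label{lem:sheet}
If the fiber is connected and every block has a product region, then there is a sheet for some $\Delta$.
If $Z=S^2$, any $\Delta$ away from the exceptional disks can be used.
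\end{lemma}

\begin{proof}
Over the lifts of the exceptional disks, choose disjoint sections in the product regions.
They extend to a map $\sigma:U\to X$ covering $\pi$, since the fiber is connected and $U$ deformation retracts onto the union of these disks and some arcs.
If $Z=S^2$, then $\sigma$ is an embedding.
If $Z=\RP^2$, a generic $\sigma$ has finitely many double points.
Enlarge $\pi(\Delta)$ along disjoint arcs to contain their images.
Then $\sigma$ embeds the new $U$, and we thicken it in the fiber direction.
\end{proof}

Given two disjoint sheets over $U$, attach the $5$-dimensional $1$-handle $D^1\times D^2\times U$ to $X\times[0,1]$ along them, and extend $f$ by $\pi|_U$.
We call the passage to the new boundary \emph{tubing}; here $X$ may be disconnected.
Over $Z\setminus\pi(\Delta)$ the fiber gains one tube if $Z=S^2$, and two if $Z=\RP^2$.
The belt $3$-sphere of the handle meets these fibers in the belt circles of the tubes.
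The old blocks keep their types, and a new hole appears over $\pi(\Delta)$.

\begin{lemma}\label{lem:cancel}
Let $f':X'\to Z$ be obtained from $f:X\to Z$ by $n$ tubings along disjoint sheets, with belt spheres $S_1,\dots,S_n$.
Let $\gamma_1,\dots,\gamma_n\subset X'$ be disjoint framed circles, each mapped into a disk in $Z$.
Suppose that $\gamma_j$ meets $S_j$ transversely in one point and misses $S_k$ for $k>j$.
Perform surgery on the $\gamma_j$, extending the map into these disks.
The result is $X$, with a map homotopic to $f$.
\end{lemma}

\begin{proof}
The map extends over the $5$-dimensional trace of the tubings and surgeries.
The $1$- and $2$-handles of this trace cancel in the order $1,\dots,n$, so it is a product.
\end{proof}

\begin{lemma}\label{lem:separate}
Let $V$ be obtained from $F_0\times D$ by attaching $k$ disjoint bundles of $1$-handles over $\Pa D$.
The motion of the feet is homotopic to a product $\beta_1\cdots\beta_k$, where $\beta_i$ moves only the feet of the $i$-th handle.
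For any such factorization, $V$ consists of $k$ holes, the $i$-th of which is given by $\beta_i$ on the surface $F_0$ with the other tubes added.
\end{lemma}

\begin{proof}
The first claim follows by induction, since a braid which becomes trivial on forgetting the last pair of feet is a motion of that pair alone.
Choose disjoint disks $\Delta_i\subset\Int D$.
The factorization extends the positions of the feet over the complement of these disks, with the motion $\beta_i$ on $\Pa\Delta_i$.
The feet of the $i$-th handle extend as constants over $\Delta_j$ for $j\neq i$.
Successively move the $i$-th bundle of handles from $\Pa D$ to $\Pa\Delta_i$, adding the tube to the fibers which it passes.
This takes place in a product neighborhood of the feet.
Along each radial arc it only changes the level at which a $1$-handle is attached, so it does not change the block.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:prepare}]
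Let $O\subset Z$ be the image of the two poles of $S^2$, and $\Lambda\subset Z$ the image of a great circle through them.
Removing small open disks about $O$ leaves an annulus or a M\"obius band $Z^\circ$.
It is an interval bundle over $S^1$, and $\Lambda\cap Z^\circ$ consists of two fibers or one fiber, respectively.
Make $f$ surjective and transverse to $O$ and $\Lambda$, and put $X^\circ=f^{-1}(Z^\circ)$.

\smallskip
\emph{Step 1: connected preimages.}
Let $o\in O$ and $F=f^{-1}(o)$.
Let $\gamma$ be an arc with ends on $F$ whose image can be deformed, without its interior meeting $O$, to a short segment from $o$ traversed back and forth.
After a homotopy, $f$ has the form
\[
(t,y)\mapsto(y_1,\,1-t^2+|y|^2),\qquad y\in\R^3,
\]
near $\gamma=[-1,1]\times\{0\}$, in a chart centered at $o$.
Lowering the second coordinate adds a tube along $\gamma$ to $F$, and also to the preimage of the first coordinate axis.

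Since $f_*$ is surjective, any two points of $F$ are joined by such an arc; the winding number about $o$ is corrected by winding the arc around $F$.
Since $\ker f_*$ contains an orientation-reversing loop, we can choose tubes which make $F$ non-orientable.
We may thus assume that each fiber over $O$ is connected and non-orientable, with negative Euler characteristic.

The composite $g:X^\circ\to Z^\circ\to S^1$ is surjective on $\pi_1$.
If two components of a regular level face the same complementary region from the same co-oriented side, join them by a tube.
When this is no longer possible, the dual graph is a directed path or cycle, and surjectivity forces it to be a cycle of length one.
So, after a homotopy relative to the boundary, each arc of $\Lambda\cap Z^\circ$ has connected preimage.
For $Z=S^2$ we use two parallel copies of the connected level.

\smallskip
\emph{Step 2: removing $1$- and $3$-handles.}
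Cutting $X$ along $f^{-1}(\Lambda)$ gives one or two connected cobordisms between these levels, relative to their boundaries.
Choose handle decompositions without $0$- and $4$-handles.
Consider a $1$-handle attached to a level $Y$, and slide both ends of its core $\gamma$ to the same component of $\Pa Y$.
The components of $Z\setminus\Lambda$ are disks, so we can perform the move of Step 1 along $\gamma$, with $\Lambda$ as the first coordinate axis.

On the side of $f^{-1}(\Lambda)$ opposite to $\gamma$, this adds the product cobordism on a $3$-dimensional $1$-handle, which requires no new handles.
On the side of $\gamma$, it removes a neighborhood $D^1\times D^3$ of $\gamma$.
What remains of $Y\times[0,1]$ and the $1$-handle is a collar of $Y\cup(D^1\times S^2)$.
One half $D^1\times D^2$ of $D^1\times S^2$ belongs to the new lower level.
The other half is attached along an annulus and contributes a $2$-handle.
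Thus a $1$-handle is replaced by a $2$-handle, and the other handles are unchanged.
Repeating this, also for the dual decompositions, we arrange that there are only $2$-handles.

\smallskip
\emph{Step 3: Heegaard splittings.}
Now $X^\circ$ cut along one level $Y$ is $Y\times[0,1]$ with $2$-handles attached along a link $L$.
Take a Heegaard surface $\Sigma$ separating the two components of $\Pa Y$, and project $L$ to it.
By adding kinks and stabilizing at the crossings, we may assume that $L\subset\Sigma$ and that each framing differs from the surface framing by $\pm1$.
The cobordism is then a Lefschetz fibration over a square with fiber $\Sigma$, together with the products of the two compression bodies with $[0,1]$.
In particular, its upper end has a Heegaard splitting too.
Stabilizing $\Sigma$ away from $L$ stabilizes both splittings, so by (RS) we may assume that they match when the ends are glued.

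Hence $X^\circ$ is a Lefschetz fibration over $Z^\circ$ with a bundle of compression bodies attached over each boundary circle.
The associated map to $S^1$ still has $Y$ as a level, so it is homotopic to $g$ relative to the boundary.
Thus $f$ is homotopic to a map consisting of Lefschetz blocks and one or two blocks of the form
\begin{equation}\label{eq:deep}
(F\times D)\cup(\text{a $C$-bundle over }\Pa D),
\end{equation}
where $C$ is $F\times[0,1]$ with $1$-handles attached to $F\times\{1\}$, and $F$ is as in Step 1.

\smallskip
\emph{Step 4: disk systems.}
A \emph{system} is an ordered collection of disjoint disks cutting $C$ into $F\times[0,1]$; each disk leaves two \emph{scars} on the boundary.
A \emph{slide} replaces a disk $B$ by its band sum $B'$ with another disk $B''$ of the system.
Any two systems are related by slides and isotopies.
We recall the usual argument, which does not need an orientation.

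A disk disjoint from a system cuts off a ball from $F\times[0,1]$.
If this ball contains exactly one scar of $B$, we can replace $B$ by the disk using slides.
Given a second system, remove circles of intersection and surger a disk $B$ of the first along an outermost arc in the second.
The two resulting disks cut off nested balls differing by one scar of $B$, so one of them can replace $B$.
This reduces the intersection.
When the systems are disjoint, a disk of the second which is not parallel to a disk of the first is non-separating in the complement of the common disks.
It can therefore replace a disk of the first which is not common.
Finally, three slides interchange any two disks.

Apply this to a system and its image under the monodromy of \eqref{eq:deep}.
We get a continuously varying system over $\Pa D$, except for one slide at each of $r$ points.
By (C), the block is $F\times D$ with $1$-handles attached along moving feet, except that at these $r$ points a foot passes over another handle.
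Shrinking the feet, we see that it has a product region.

\smallskip
\emph{Step 5: removing the slides.}
Choose a sheet by Lemma~\ref{lem:sheet}, and perform $r$ tubings along $2r$ thinner sheets inside it.
Continue to write $F$ and $C$ for the enlarged surface and compression body.
At the $j$-th slide, the disks $B,B',B''$ cut off a ball from $C$.
In the outer boundary of $C$ surgered along $\Pa B''$, choose a simple loop based at the scar of $B''$ on this ball, leaving across $\Pa B'$ and returning across $\Pa B$.
The rest of the loop runs in $F$ away from the scars.
We make it cross exactly one of the new belt circles, once, namely one from the $j$-th tubing.
We can also make it two-sided, since the original $F$ is non-orientable.

Let $x_j,y_j$ be the boundary curves of a neighborhood of the union of this loop and the scar.
They cobound an annulus in $C$ which induces their surface framings.
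The product $t_{x_j}t_{y_j}^{-1}$, or its inverse, pushes the scar around the loop.
It takes $\Pa B$ to $\Pa B'$ and fixes the boundaries of the other disks of the system.

Insert $2$-handles along $x_j$ and $y_j$, with framings $\pm1$ and $\mp1$, into the $C$-bundle at this point.
By (L), this is a surgery on a circle parallel to $x_j$.
Placing the two curves in a collar of the outer boundary of $C$, we see the result as two Lefschetz blocks and a smaller block of the form \eqref{eq:deep}.
Its gluing map has been changed by $(t_{x_j}t_{y_j}^{-1})^{\pm1}$ on the outer boundary.
Disks in $C$ are determined up to isotopy by their boundaries, so one choice of sign removes the $j$-th slide.

By Lemma~\ref{lem:cancel}, these $r$ surgeries recover $X$ and the homotopy class of $f$.
Lemma~\ref{lem:separate} now splits both our block and the block created by the tubings into holes.
If there is a second block \eqref{eq:deep}, we treat it in the same way.
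\end{proof}

\section{Existence of $M$-fibrations}\label{sec:main}

In this section, we prove the existence theorem and deduce the classification.

For a map $f:X\to Z$ from a closed $4$-manifold to a closed connected surface, let $\kappa(f)\in\Z/2$ be the Euler characteristic modulo $2$ of a regular fiber $F$ of a smooth approximation.
As $F$ has trivial normal bundle,
\begin{equation}\label{eq:kappa}
\kappa(f)=\langle w_1(X)^2\cup f^*\omega,[X]\rangle,
\end{equation}
where $\omega$ generates $H^2(Z;\Z/2)$.

\begin{theorem}\label{thm:main}
Let $X$ be a closed connected non-orientable $4$-manifold.
Let $f:X\to Z$ be any map to $Z=S^2$, or any admissible map to $Z=\RP^2$.
Define $\delta\in\{0,1\}$ by
\[
\delta\equiv\chi(X)+\chi(Z)\kappa(f)\pmod 2.
\]
Then $f$ is homotopic to a smooth map with connected non-orientable regular fibers whose critical set consists of $M$-singularities and exactly $\delta$ Lefschetz singularities, all in distinct fibers.
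The genus can be taken arbitrarily large.
If $Z=S^2$, it can be any sufficiently large integer congruent to $\kappa(f)$ modulo $2$.
Moreover, $f$ is homotopic to an $M$-fibration if and only if $\delta=0$.
\end{theorem}

Admissibility is necessary for the existence of a connected non-orientable regular fiber in such a fibration.

\begin{lemma}\label{lem:parity}
Let $f:X\to Z$ be a map from a closed $4$-manifold to any closed connected surface.
Suppose that its singularities are $m$ $M$-singularities and $l$ Lefschetz singularities, in distinct fibers.
Then $m$ is even and $l\equiv\chi(X)+\chi(Z)\kappa(f)\pmod2$.
\end{lemma}

\begin{proof}
Let $F$ be a regular fiber.
The monodromy of an $M$-singularity is a crosscap transposition \cite[Theorem 3.3]{Hay}.
It acts on $H_1(F;\R)$ as the reflection exchanging the classes of the two crosscaps, whereas a Dehn twist has determinant $1$.
The product of the meridians of the critical values is a product of commutators and squares, so $(-1)^m=1$.
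Each singularity contributes one $2$-handle \cite[Corollary 4.2]{Hay}, and hence $\chi(X)=\chi(Z)\chi(F)+m+l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:prepare}, we may assume that $f$ consists of holes and Lefschetz blocks and has connected non-orientable fiber.

\smallskip
\emph{Step 1: a torus fibration on $S^4$.}
We need a particular description of Matsumoto's fibration on $S^4$ (see \cite[Example 8.4.7]{GS}).
Write $S^2=D_0\cup D_1$ as a union of two disks.
Let $E_p,E_q\subset T=\R^2/\Z^2$ be small round disks centered at $(1/2,0)$ and $(0,0)$.
Over $D_1$, take the Lefschetz fibration with fiber $T$ whose vanishing cycles are the circles $x+y=\pm1/4$, with opposite chiralities.
It is a product outside thin annuli about these circles, so it contains product regions $E_p\times D_1$ and $E_q\times D_1$.
For one choice of chiralities, the monodromy is
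\[
(x,y)\mapsto(x,y)+\rho(x+y)\,(-1,1),
\]
where $\rho:\R/\Z\to[0,1]$ is locally constant outside the annuli, with $\rho(0)=1$ and $\rho(1/2)=0$.
The maps
\[
(x,y)\mapsto(x+t,y)+t\rho(x+y)\,(-1,1),\qquad 0\le t\le1,
\]
join the identity to this monodromy.
Use them to glue in $T\times D_0$.
Along $\Pa D_0$, the disk $E_p$ is then translated once around $T$ horizontally, and $E_q$ once around vertically.
Let $T_0$ be a neighborhood of the two strips swept out by these disks.

By (L), the total space is obtained from the torus bundle $S^1\times S^3\to S^2$, defined by the horizontal translations, by surgery on a circle of class $(-1,1)$.
This circle generates the fundamental group, so we have obtained a map $\mu:S^4\to S^2$.

Choose a sheet for $f$ over $U=S^2\setminus\Int\Delta$.
Compose $\mu$ with a diffeomorphism of $S^2$ so that $\pi$ embeds $D_0$ and the critical values of $\mu$ disjointly, away from $\pi(\Delta)$ and the exceptional disks of $f$.
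The proof of Lemma~\ref{lem:sheet} gives a sheet for $\mu$ over $U$ which misses $T_0\times D_0$ and $(E_p\cup E_q)\times D_1$.
It is also a sheet for $\pi\circ\mu$.
Tubing along the two sheets gives a map on $X\sharp S^4=X$, again consisting of holes and Lefschetz blocks, whose genus is larger by at least two.
Perform this operation ten times.
The homotopy class is unchanged because $\pi_4(Z)\cong\Z/2$, and the genus $g$ is now at least $20$.
From now on, $D_0,D_1,E_p,E_q$ refer to the last copy of $S^4$.

\smallskip
\emph{Step 2: one polygon.}
Choose a disk $D\subset Z\setminus\pi(D_0)$ containing all exceptional disks.
From $f^{-1}(D)$, remove the fiberwise interiors of the product regions given by $E_p\times D_1$ and $E_q\times D_1$.
The result is a block $W'$ whose fiber has genus $g$ and two boundary circles, or four if $Z=\RP^2$.
By Lemmas~\ref{lem:merge}, \ref{lem:triangle} and~\ref{lem:hole}, it is a polygon $W(\Sigma';\bc)$.
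If its defect is $1$, we instead choose $D$ to omit one Lefschetz block; such a block exists by Step 1.
Thus we may assume that $\bc$ has defect $0$, and that outside $D$ there is at most one block, which is Lefschetz.
The surface $\Sigma'$ and the cycle $\bc$ are now fixed, before the integer $n$ below is chosen.

\smallskip
\emph{Step 3: adding $n$ tubes.}
For $\epsilon>0$ with $n\epsilon$ small, put
\[
p_i=(1/2,\,i\epsilon)\in E_p,\qquad q_i=(i\epsilon,\,(i+\tfrac12)\epsilon)\in E_q\qquad(1\le i\le n).
\]
Small round disks about $p_i$ and $q_i$ give sheets over $D_1$.
Tube along these $n$ pairs of sheets, parametrizing both feet compatibly with the orientation of $T$.
Each of these tubes makes $T_0$ non-orientable.

Over $\Pa D_0$, the point $p_i$ moves around a horizontal circle and $q_j$ around a vertical circle, both with unit speed.
These circles cross at $(j\epsilon,i\epsilon)$.
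The point $p_i$ passes there at a time close to $1/2$.
The point $q_j$ passes at a time close to $0$ if $i>j$, and close to $1$ if $i\le j$.
So $p_i$ passes first exactly when $i\le j$.
The same holds if the points go around their circles one at a time, in the order
\[
p_1,\ q_1,\ p_2,\ q_2,\ \dots,\ p_n,\ q_n .
\]
The two motions are therefore homotopic: for each point, regard time as a function of position and interpolate linearly, which preserves the order at every crossing.
By Lemma~\ref{lem:separate}, the new block over $\pi(D_0)$ consists of $n$ standard holes.
By Lemma~\ref{lem:hole}, it consists of $2n$ $M$-blocks.

Let $Q$ be the surface obtained by joining $E_p$ and $E_q$ by the $n$ tubes, with belt circles $b_1,\dots,b_n$.
It is orientable, as one sees by reversing the orientation of $E_q$.
The block over $D$ is now $W(\widehat\Sigma;\bc)$, where $\widehat\Sigma$ is the union of $\Sigma'$ and $Q$.
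If $Z=\RP^2$, a second copy of $Q$ closes the other two boundary circles; all curves below avoid that copy.
The belt sphere $S_j$ of the $j$-th tubing meets the block in $b_j\times D$, in each copy of $Q\times D$.

\smallskip
\emph{Step 4: cancellation.}
Let $\Sigma$ be the union of $\Sigma'$ and the annulus formed by $E_p$, $E_q$ and the first tube alone.
Choose $n$ large enough for Proposition~\ref{prop:fill}, and denote the interior labels by $v_1,\dots,v_{n-1},h$.
We may take the annulus to be a thin neighborhood of $h$ which the $v_j$ cross in disjoint arcs, with $b_1$ a parallel copy of $h$.
The surface $Q$ is obtained from this annulus by orientably adding the other $n-1$ tubes, each with one foot on either side of $b_1$.
Up to a diffeomorphism supported in $Q$, we can place these feet wherever we like on their respective sides.

Leave $v_1$ unchanged.
For $2\le j\le n-1$, place the $j$-th tube as a short bridge along $v_j$ over $b_1$, and reroute $v_j$ through it.
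Place the $n$-th tube as a bridge away from these arcs.
Reroute $h$ to pass through it and then return across $b_1$, and call the resulting curve $v_n$.
No intersection point between labels is created or removed.
Since $Q$ is orientable, opposed pairs remain opposed.
Moreover, $v_j$ meets $b_j$ once and misses $b_k$ for $k>j$.

Apply Lemma~\ref{lem:subdivide} to this labeled disk.
By Lemma~\ref{lem:cancel}, the surgeries along $v_1,\dots,v_n$ recover $X$ and the homotopy class of $f$.
By Lemma~\ref{lem:triangle}, the block over $D$ now consists of $M$-blocks.
We have thus deformed $f$ into a map consisting of $M$-blocks and at most one Lefschetz block.
Its genus is $g+2n$ if $Z=S^2$ and $g+4n$ if $Z=\RP^2$, and every sufficiently large $n$ is allowed.
Lemma~\ref{lem:parity} shows that the number of Lefschetz blocks is $\delta$, and that no map homotopic to $f$ is an $M$-fibration if $\delta=1$.
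\end{proof}

\begin{corollary}\label{cor:class}
Let $X$ be a closed connected non-orientable $4$-manifold.
\begin{enumerate}
\item $X$ admits an $M$-fibration over $S^2$ if and only if $\chi(X)$ is even.
\item If $\chi(X)$ is odd, then $X$ admits an $M$-fibration over some closed surface if and only if there is a map $f:X\to\RP^2$ with $\kappa(f)=1$. Every such map is homotopic to an $M$-fibration.
\end{enumerate}
In particular, the existence of an $M$-fibration depends only on the homotopy type of $X$.
\end{corollary}

\begin{proof}
Part (1) is immediate from Theorem~\ref{thm:main}.
Suppose that $\chi(X)$ is odd and $f:X\to Z$ is an $M$-fibration.
By Lemma~\ref{lem:parity}, $\chi(Z)$ is odd and $\kappa(f)=1$.
Thus $Z$ is non-orientable, and collapsing the complement of a M\"obius band gives a map $Z\to\RP^2$ whose composite with $f$ has $\kappa=1$.

Conversely, let $f:X\to\RP^2$ satisfy $\kappa(f)=1$, and let $x$ be the pullback of the generator of $H^1(\RP^2;\Z/2)$.
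Then $x^3=0$, while $w_1(X)^2x^2\ne0$ by \eqref{eq:kappa}.
Hence $x\ne0$ and $x\neq w_1(X)$, which means that $f$ is admissible.
Theorem~\ref{thm:main} applies with $\delta=0$.
The last assertion follows from \eqref{eq:kappa}.
\end{proof}

\begin{remark}
The proof shows that $X$ has no $M$-fibration if $\chi(X)$ is odd and $H^1(X;\Z/2)=\{0,w_1(X)\}$.
This applies to $\RP^4$ and to $(S^2\times\RP^2)\sharp\overline{\mathbb{CP}^2}$.
The latter has a Lefschetz fibration, obtained by blowing up the projection to $S^2$, which answers the second question of \cite[Problem 6.2]{Hay}.

In the other direction, the connected sum of $k\ge2$ copies of the non-orientable $S^3$-bundle over $S^1$ has an $M$-fibration, but no Lefschetz fibration over any closed surface (cf.\ \cite[Theorem 8.4.13]{GS} and \cite{BM}).
Indeed, a finite cover of such a Lefschetz fibration would have orientable base and total space $\sharp_m(S^1\times S^3)$ with $m\ge2$.
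The Euler class of the vertical tangent bundle would vanish, so the fibers would have Euler characteristic zero.
The number of critical points would then be $2-2m<0$.
\end{remark}

\section{Problems and future directions}\label{sec:problem}

Our construction gives no useful bound on the genus, and the fibrations it produces have many singular fibers.

\begin{problem}
What is the smallest genus of an $M$-fibration on a given manifold?
Can it differ for homeomorphic manifolds?
\end{problem}

By Corollary~\ref{cor:class}, the orientation double cover of every closed non-orientable $4$-manifold with even Euler characteristic has an $\widetilde M$-fibration in the sense of \cite{Hay}.
Our use of crosscaps in Section~\ref{sec:cycle} does not carry over to other orientable manifolds.

\begin{problem}
Which closed orientable $4$-manifolds admit $\widetilde M$-fibrations?
\end{problem}

\begin{thebibliography}{99}

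\bibitem{Ba} R.~\.I.~Baykur, \emph{Existence of broken Lefschetz fibrations}, Int. Math. Res. Not. (2008), arXiv:0801.3139.

\bibitem{BM} R.~\.I.~Baykur and P.~Morgan, \emph{On nonorientable $4$-manifolds}, arXiv:2506.20950.

\bibitem{Be} S.~Behrens, \emph{On $4$-manifolds, folds and cusps}, Pacific J. Math. \textbf{264} (2013), arXiv:1205.5192.

\bibitem{EF} J.~B.~Etnyre and T.~Fuller, \emph{Realizing $4$-manifolds as achiral Lefschetz fibrations}, Int. Math. Res. Not. (2006), arXiv:math/0510008.

\bibitem{GK} D.~T.~Gay and R.~Kirby, \emph{Indefinite Morse $2$-functions: broken fibrations and generalizations}, Geom. Topol. \textbf{19} (2015).

\bibitem{GS} R.~E.~Gompf and A.~I.~Stipsicz, \emph{$4$-manifolds and Kirby calculus}, Grad. Stud. Math. \textbf{20}, Amer. Math. Soc., 1999.

\bibitem{Hat} A.~Hatcher, \emph{Homeomorphisms of sufficiently large $P^2$-irreducible $3$-manifolds}, Topology \textbf{15} (1976), 343--347.

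\bibitem{Hay} K.~Hayano, \emph{Realizing crosscap transpositions as monodromies of singular fibrations}, arXiv:2605.17874.

\bibitem{IK} G.~Islambouli and M.~Klug, \emph{Representing smooth $4$-manifolds as loops in the pants complex}, arXiv:1912.02325.

\bibitem{La} F.~Laudenbach, \emph{A proof of Reidemeister--Singer's theorem by Cerf's methods}, Ann. Fac. Sci. Toulouse Math. \textbf{23} (2014), arXiv:1202.1130.

\bibitem{Le} Y.~Lekili, \emph{Wrinkled fibrations on near-symplectic manifolds}, Geom. Topol. \textbf{13} (2009), 277--318.

\bibitem{MO} M.~Miller and B.~Ozbagci, \emph{Lefschetz fibrations on nonorientable $4$-manifolds}, arXiv:2012.04253.

\bibitem{MY} N.~Monden and T.~Yoshikawa, \emph{Genus-rising operations for achiral or nonorientable Lefschetz fibrations}, arXiv:2612.26505.

\bibitem{Pu} A.~Putman, \emph{A note on the connectivity of certain complexes associated to surfaces}, Enseign. Math. \textbf{54} (2008), 287--301.

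\bibitem{Wa} F.~Waldhausen, \emph{On irreducible $3$-manifolds which are sufficiently large}, Ann. of Math. \textbf{87} (1968), 56--88.

\bibitem{Wi} J.~D.~Williams, \emph{The $h$-principle for broken Lefschetz fibrations}, Geom. Topol. \textbf{14} (2010), arXiv:0905.0502.

\end{thebibliography}

\end{document}
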